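# Pseudoscalar mesons and their radial excitations from the bilocal confining action

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quark action with an instantaneous linear confining kernel is studied at large $N_c$, with no local approximation for the chiral field and no input from a quark model. It is proved that the gap equation has a chirally broken solution which is the absolute minimum of the energy and is unique up to chiral rotations. The Gell-Mann–Oakes–Renner relations follow. For every $J^P$ and arbitrary quark masses, the squared masses of radial excitations are found up to terms that vanish at large $n$. They contain the term $(m_1^2+m_2^2-8\sigma/\pi)\ln n$. Levels of opposite parity asymptotically alternate at half the radial spacing, which excludes parity doubling along radial trajectories in this model.

**1.** A theory of light pseudoscalar mesons has to account for confinement and chiral symmetry breaking (CSB) at once, since the lowest state is a Goldstone boson and the higher ones are excitations of a string. Fedorov and Simonov [1] obtained both from the four-quark action of the Field Correlator Method. They kept the scalar and pseudoscalar channels and made the chiral field local. The radial excitations then appear as zeros of a series over the levels of a separate quark model. For a linear potential the terms of that series decrease only as $1/n$, so the zeros depend on where it is cut off. Later work along these lines [2] retains the local vertex.

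Nefediev and Simonov [3] reduced the same action, under stated approximations, to a Hamiltonian with an instantaneous linear potential. For this Hamiltonian the instability of the symmetric vacuum, the pion wave function and the Gell-Mann–Oakes–Renner (GMOR) relation have long been known [4–6]. The broken solution of the gap equation, however, is obtained numerically. Its stability has been examined through a numerical Hessian, for a related kernel [7].

The leading radial law $M^2\simeq4\pi\sigma n$ is known from semiclassical arguments [8, 9]. Wagenbrunn and Glozman [10] computed the spectrum for $n,J\le6$ and concluded that chiral symmetry is effectively restored as either number grows. Shifman and Vainshtein [9] disputed this, arguing that the quarks become slow and flip chirality at each turning point.

Here we treat the Hamiltonian analytically, keeping all channels and the full bilocal field. We prove that the broken vacuum exists, and that it has the lowest energy even among inhomogeneous states. We then prove that in each $J^P$ sector all but finitely many mesons have masses

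$$M^2=4\pi\sigma\Big(n+\frac l2+\frac34\Big)+\nu\ln(4\pi n)+C_{12}+o(1),\qquad \nu=m_1^2+m_2^2-\frac{8\sigma}{\pi},\tag{1}$$

as $n\to\infty$. There is one tower for each channel ${}^{2S+1}l_J$ of the sector. The constant $C_{12}$, given in (27), is common to all towers. For pseudoscalars $n$ is the exact number of the level, with $n=0$ for the pion or kaon. The logarithm has a two-dimensional counterpart in the 't Hooft model [11]. To our knowledge neither (1) nor the statement about the vacuum has been established in four dimensions.

**2.** In [3] the spatial part of the kernel is dropped, the gluonic correlation length is sent to zero, and a collinearity constraint is relaxed. For colour singlets this leaves

$$\hat H=\int\psi^\dagger(\boldsymbol\alpha\mathbf p+\beta m)\psi-\frac{\sigma}{2C_F}\iint\rho^a(\mathbf x)\,|\mathbf x-\mathbf y|\,\rho^a(\mathbf y),\qquad\rho^a=\psi^\dagger t^a\psi .\tag{2}$$

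Our starting point is the large-$N_c$ (Hartree–Fock, or rainbow-ladder) theory of (2), and no further approximation is made. We put $\sigma=1$ and $\langle p\rangle=\sqrt{1+p^2}$. The letters $c,C$ denote positive constants.

A state is a projector $(1-\Gamma)/2$, with $\Gamma^\dagger=\Gamma$ and $\Gamma^2=1$. Its energy is

$$\frac{\mathcal E}{N_c}=-\frac12\mathrm{Tr}\,(\boldsymbol\alpha\mathbf p+\beta m)\Gamma+\frac18\iint|\mathbf x-\mathbf y|\,\mathrm{tr}\,\Gamma(\mathbf x,\mathbf y)\Gamma(\mathbf y,\mathbf x).\tag{3}$$

In momentum space the distance acts as $\Lambda=\sqrt{-\Delta_p}$:

$$\Lambda\psi(\mathbf p)=\mathrm{P}\!\!\int k(\mathbf p-\mathbf q)\,[\psi(\mathbf p)-\psi(\mathbf q)]\,d^3q,\qquad k(\mathbf z)=\frac1{\pi^2z^4}.\tag{4}$$

In particular $\Lambda\hat{\mathbf p}=4\hat{\mathbf p}/(\pi p)$.

For each flavour put $\Gamma=(\boldsymbol\alpha,\beta)\cdot\xi$, where $\xi=(\hat{\mathbf p}\sin\theta,\cos\theta)$ and $\theta=\theta(p)$. Write $s=\cos\theta$ and $h=(\mathbf p,m)$. The gap equation is

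$$L\xi=2h,\qquad L=\Lambda+2E(p),\tag{5}$$

$$2E=2h\cdot\xi-W,\qquad W(p)=\frac12\int k(\mathbf p-\mathbf q)\,|\xi(\mathbf p)-\xi(\mathbf q)|^2d^3q .\tag{6}$$

We first solve it for $m>0$. Replace $\Lambda$ by $(1-P_\epsilon)/\epsilon$, where $P_\epsilon=e^{-\epsilon\Lambda}$ has the kernel $\epsilon/[\pi^2(z^2+\epsilon^2)^2]$. A solution is then given by any fixed point of the map
$$\xi\mapsto v/|v|,\qquad v=2\epsilon h+P_\epsilon\xi .$$
The S- and P-wave projections of the kernel are positive, so the map is increasing in $\theta\in[0,\pi/2]$. Its iterates, started from $\theta=0$, therefore converge. All of them obey a bound of the Jäger–Kaul type [12],

$$|\xi(\mathbf p)-\xi(\mathbf q)|\le\frac{|\mathbf p-\mathbf q|}{m}\sqrt{s(p)s(q)} .\tag{7}$$

Indeed, (7) and the Cauchy–Schwarz inequality give the same bound for $v$, with $v_4$ in place of $s$. It passes to $v/|v|$ because $\big|v/|v|-v'/|v'|\big|\le|v-v'|/\sqrt{|v||v'|}$.

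By (7), a sequence of fixed points converges locally uniformly as $\epsilon\to0$. The integrals $W$ converge by dominated convergence, so the limit is a Lipschitz solution of (5).

Next we establish smoothness and the behaviour at large $p$, with constants that depend only on upper bounds for $m$ and $|\nabla\xi|$. Taking finite differences in (6) shows that $W$ lies in every Hölder class $C^\alpha$ with $\alpha$ below the smoothness of $\xi$. Hence $\xi$ is locally $C^{3/2}$, and (5) holds pointwise.

Average the identity $h-(h\cdot\xi)\xi=(\Lambda\xi-W\xi)/2$ with a smooth weight over a unit ball around $\mathbf p$. The right side stays bounded, so the average of $h^2-(h\cdot\xi)^2$ is $O(p)$. Since $\xi$ is Lipschitz and $h\cdot\xi\ge0$, the angle between $\xi$ and $h$ tends to zero, and $E/p\to1$. The maximum principle for $Ls=2m$ outside a large ball, with barrier $C/\langle p\rangle$, then gives $s=O(1/p)$.

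Let $e$ be smooth and equal to $(\hat{\mathbf p},0)$ for $p>1$, and put $d=\xi-e=O(1/p)$. For $p>1$,

$$(\Lambda+2p)\,d=(0,2m)+(W+p\,d^2-2ms)\,\xi-\Lambda e .\tag{8}$$

On a bounded region we may replace $2p$ by a large smooth function, which adds to the right side a term as regular as $\xi$. The maximum principle then bounds $\langle p\rangle d$ by the right side.

Apply this bound to finite differences and derivatives. A right side in $C^\alpha$, with $\alpha$ noninteger, gives $\langle p\rangle d\in C^\alpha$ and hence $d\in C^{\alpha+1}$. By interpolation, $\langle p\rangle^{1/2}d\in C^{\alpha'}$ for all $\alpha'<\alpha+1/2$, so the right side lies in $C^{\alpha'}$ as well. Starting from $\alpha=1/2$, we find that all derivatives of $\xi$ are bounded.

Let $\mathcal O_j$ denote functions that are $O(p^{-j})$ together with all their derivatives. By (4), $\Lambda$ preserves $\mathcal O_j$ for $j\le4$. At large $p$, Eq. (5) says that $\xi$ is the direction and $E$ the length of $h-\Lambda\xi/2$. Iterating this statement from $\Lambda\xi\in\mathcal O_0$ gives

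$$\xi=\Big(\hat{\mathbf p},\frac mp\Big)+\mathcal O_2,\qquad E=p+\frac{m^2}{2p}-\frac{2}{\pi p}+\mathcal O_2 .\tag{9}$$

Continuity requires $s(0)=1$. Moreover $s>0$ everywhere, since at a zero one would have $Ls=\Lambda s<0$. Thus, for test functions $\psi$,

$$(\psi,L\psi)=2m\int\frac{|\psi|^2}{s}+\frac12\iint k(\mathbf p-\mathbf q)\,s(p)s(q)\Big|\frac{\psi(\mathbf p)}{s(p)}-\frac{\psi(\mathbf q)}{s(q)}\Big|^2\ge0 .\tag{10}$$

To reach the chiral limit we need bounds uniform in $m\le1$. Let $\Omega$ be the unit ball, and suppose that $\int_\Omega s\to0$ along some sequence of masses. On a subsequence, $\xi\to(\hat{\mathbf p},0)$ almost everywhere in $\Omega$. Fatou's lemma gives $\liminf W\ge4/(\pi p)-C$ for $p<1/2$.

By (10), $\Lambda+2|h|\ge W$. Scaling test functions towards the origin, we would obtain $\Lambda\ge4/(\pi p)$. This is false, because the best constant in Kato's inequality $\Lambda\ge c/p$ is $2/\pi$ [13]. Therefore $\int_\Omega s\ge c$.

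Take a fixed smooth $\zeta\ge0$ of compact support, equal to 1 on $\Omega$, and the largest $t$ with $s\ge t\zeta$. At a point of contact, (4) and (5) give
$$-Ct\le\Lambda(s-t\zeta)\le-c\int_\Omega(s-t).$$
Hence $t\ge c$, and $s\ge c$ on $\Omega$. It follows that the function $g=\xi\cdot w$, with $w=(\mathbf p/\langle p\rangle,1)$, satisfies $c\le g\le2$ everywhere.

The gradient is now bounded by a nonlinear maximum principle, in the manner of [14]. Let $Q=\max|\partial_1\xi|/g$ be attained at $\mathbf p_0$. Let $\tau$ be the direction of $\partial_1\xi$ there, so that $\tau\cdot\xi(\mathbf p_0)=0$. The function $Y=Qg-\tau\cdot\partial_1\xi$ is nonnegative and vanishes at $\mathbf p_0$. With $\delta$ denoting the differences in (4), we have
$$L\partial_1\xi=2\partial_1h-2\xi\,\partial_1E,\qquad Lg=2h\cdot w+\xi\cdot\Lambda w-\int k\,\delta\xi\cdot\delta w\ge-C\ln(2+Q).$$
Consequently

$$\int k(\mathbf p_0-\mathbf q)\,Y(\mathbf q)\,d^3q=-LY(\mathbf p_0)\le2+CQ\ln(2+Q).\tag{11}$$

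Replace $k$ by the smaller kernel $\rho^{-4}k_0(\mathbf z/\rho)$, where $0\le k_0\le k$ is a fixed smooth bump, and integrate $\partial_1\xi$ by parts. The left side of (11) is at least $cQ/\rho-C/\rho^2$, whose maximum over $\rho$ is of order $Q^2$. So $Q\le C$.

All the estimates are now uniform in $m$, and a limit $m\to0$ gives a smooth solution with $s>0$. For this solution, iterating $s=-\Lambda s/2E$ gives $s\in\mathcal O_5$.

It remains to compare energies. We combine an identity used for the electron–positron vacuum [15] with a positivity argument known for maps into a hemisphere [16]. Let $\Gamma+D$ be any state for which the traces below converge, per unit volume if the state is homogeneous.

By (5), the term of (3) linear in $D$ is $-\frac12\mathrm{Tr}\,E\Gamma D$. Since $\Gamma D+D\Gamma=-D^2$, it equals $\frac14\mathrm{Tr}\,ED^2$. We obtain the exact formula

$$\mathcal E[\Gamma+D]-\mathcal E[\Gamma]=\frac{N_c}8\sum_{f,g}\Big(D_{fg},\big[E_f(p_1)+E_g(p_2)+|\mathbf x-\mathbf y|\big]D_{fg}\Big),\tag{12}$$

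where $f,g$ are flavours. At fixed $\mathbf p_1-\mathbf p_2$, the bracket is half the sum of the operators $L$ of the two flavours, written in the variables $\mathbf p_1$ and $\mathbf p_2$. By (10) it is nonnegative.

Equality requires massless flavours and $D$ proportional to both $s(p_1)$ and $s(p_2)$. This forces $\mathbf p_1=\mathbf p_2$ and $\Gamma+D=\boldsymbol\alpha\hat{\mathbf p}\sin\theta+sX$ with a constant matrix $X$. The condition $(\Gamma+D)^2=1$ gives $X^2=1$ and $\{X,\boldsymbol\alpha\}=0$, that is, $X=\beta e^{i\gamma_5t_a\phi_a}$.

Two solutions of the kind constructed above differ by $\mathcal O_3$, so (12) applies to them in both directions. They agree at $p=0$ and hence coincide.

Thus *for all $m_f\ge0$ the energy has a smooth absolute minimum, unique up to chiral rotations of the massless flavours. For $N_f$ massless quarks the symmetry $U(N_f)\times U(N_f)$ is broken to $U(N_f)$, with a finite nonzero condensate.*

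**3.** Mesons are the small oscillations of the equation $i\partial_t\Gamma=[\boldsymbol\alpha\mathbf p+\beta m-\frac12\Lambda\Gamma,\,\Gamma]$. For flavours 1 and 2 we now write $V=E_1+E_2$ and $L=\Lambda+V\ge0$. The amplitude of a meson at rest obeys $\Gamma_1D+D\Gamma_2=0$ and $MD=\Gamma_1\Pi LD$, where $\Pi$ projects onto this constraint.

The constraint is solved by the Foldy–Wouthuysen rotation (see [6])
$$U=\frac{1+\Gamma\beta}{\sqrt{2+2s}}=e^{-\theta\,\beta\boldsymbol\alpha\hat{\mathbf p}/2},\qquad D=Rv\equiv U_1vU_2^\dagger,\qquad\{v,\beta\}=0 .$$
The map $R(\mathbf p)$ is a smooth isometry. The Salpeter equation becomes

$$Hv=M\beta v,\qquad H=R^\dagger LR=L+K,\qquad K=R^\dagger[\Lambda,R].\tag{13}$$

Calderón's theorem [17] states that $\|[\Lambda,g]\|\le C\sup|\nabla g|$ in $L^2$. So $K$ is bounded and $H$ has compact resolvent. Since $H\ge0$, all masses are real.

For pseudoscalars, $v=a(p)\beta\gamma_5+b(p)\gamma_5$. Let $L_l$ be $L$ in the partial wave $l$, and let $\theta_\pm=(\theta_1\pm\theta_2)/2$. Then

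$$\begin{aligned}Aa&=Mb,&A&=\cos\theta_-\,L_0\cos\theta_-+\sin\theta_-\,L_1\sin\theta_-,\\ Bb&=Ma,&B&=\cos\theta_+\,L_0\cos\theta_++\sin\theta_+\,L_1\sin\theta_+ .\end{aligned}\tag{14}$$

For equal masses these are Eqs. (37) of [10] at $J=0$. By (10) we have $A\ge0$ and $B>0$. The squared masses $M_0^2\le M_1^2\le\dots$ are the minimax values of

$$(a,Aa)\big/(a,B^{-1}a).\tag{15}$$

Note that $2\cos\theta_+\cos\theta_-=s_1+s_2$ and $2\cos\theta_+\sin\theta_-=\sin\theta_1-\sin\theta_2$. When (5) is applied to these combinations, the terms with $E_1-E_2$ cancel, leaving $A\cos\theta_+=(m_1+m_2)\cos\theta_-$. Hence every level satisfies

$$M^2\,(\cos\theta_+,B^{-1}a)=(m_1+m_2)(\cos\theta_-,a).\tag{16}$$

To see that the integrals converge, commute powers of $\langle p\rangle$ through $\Lambda$ in (14) by Calderón's theorem. This bounds $\langle p\rangle^2a$ and $\langle p\rangle^2B^{-1}a$ in $L^2$, uniformly for $\|a\|=1$ and bounded $M,m_1,m_2$.

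Now let $m_1,m_2\to0$. By uniqueness and the uniform bounds of Section 2, the operators $A$ and $B$ differ from their chiral limits by $o(1)$ in norm. The limiting $A$ has the single zero mode $s$. It follows from (15) that $M_0\to0$, that $M_1$ stays positive, and that the lowest amplitude tends to a multiple of $s$. The weighted bounds give convergence of $a$ and $B^{-1}a$ in $L^1$ as well. Then (16) becomes

$$\begin{gathered}f^2M_0^2=(m_1+m_2)\,|\langle\bar qq\rangle|\,(1+o(1)),\\ \langle\bar qq\rangle=-\frac{2N_c}{(2\pi)^3}\int s\,d^3p,\qquad f^2=\frac{2N_c}{(2\pi)^3}\int s\,B^{-1}s\,d^3p .\end{gathered}\tag{17}$$

Thus the GMOR relations of [4, 5] hold for pions and kaons over the true vacuum. For excited levels, the overlap on the left of (16) is the matrix element of the axial charge density, up to normalization, and it is $O(m_1+m_2)$. This agrees with the general result of [18].

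**4.** We turn to the high excitations. We first find the spectrum of $L_l$, and then show that $K$ changes $M^2$ only by $o(1)$.

On reduced radial functions, $\Lambda_l=[-\partial^2+l(l+1)/p^2]^{1/2}$. In particular $\Lambda_0$ is $|\partial|$ acting on odd functions on the line. The function $V$ is smooth and even, and $V=2p+\nu/2p+\mathcal O_2$ for large $p>0$.

The difference $\Lambda_l-\Lambda_{l'}$ comes from $k(\mathbf p-\mathbf q)$ multiplied by a difference of Legendre polynomials, which is $O(|\mathbf p-\mathbf q|^2/pq)$. Its radial kernel is therefore homogeneous of degree $-2$ and bounded by $(C/pq)\ln|(p+q)/(p-q)|$. This is square integrable on $p>0$, $q>\epsilon$, and so defines a compact operator. By scaling,

$$\|(\Lambda_l-\Lambda_{l'})\,u\|=o(1/M)\tag{18}$$

whenever $\|u\|\le1$, $u$ is supported in $p>\epsilon M$, and $M^{1/2}u(Mx)$ tends weakly to zero.

Put $\kappa=M-V$ and $\varphi(p)=\int_0^p\kappa$. The turning point is $p_*=M/2+O(1/M)$, and the action is $I(M)=\varphi(p_*)$. Let an amplitude $a$ have bounded derivatives and be supported where $\kappa\ge M^{1/3}$. Repeated integration by parts shows that the negative-frequency part of $ae^{i\varphi}$ is $O(M^{-\infty})$ in every Sobolev norm. So for any constant $\alpha$,

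$$(|\partial|-\kappa)\,a\sin(\varphi+\alpha)=-a'\cos(\varphi+\alpha)+O(M^{-\infty}).\tag{19}$$

Near the turning point we use $y=p-p_*$ and the Fresnel integral

$$F(y)=\frac1{2\sqrt\pi}\int_0^\infty\cos\Big(xy+\frac{x^2}4\Big)dx .\tag{20}$$

It satisfies $(|\partial|+2y)F=0$ and $F(y)+F(-y)=\cos(y^2-\pi/4)$. As $y\to+\infty$, $F=O(y^{-3})$ and $F'=O(y^{-4})$.

Let $M=\mu_{nl}$ be the solution of

$$I(M)=\pi\Big(n+\frac l2+\frac34\Big).\tag{21}$$

Choose smooth cutoffs $\chi$ and $\eta$ of fixed shape. The function $\chi(p)$ is even, equals 1 for $|p|<M/8$, and vanishes for $|p|>M/4$. The function $\eta$ equals 1 for $y<-2M^{1/3}$ and vanishes for $y>-M^{1/3}$. With $\varphi_l=\varphi+l\pi/2$, take the trial function $u=u_{\rm in}+u_{\rm out}$ on $p>0$, where

$$\begin{aligned}u_{\rm in}&=\mathcal D\,(\chi\kappa^{-l}\sin\varphi),&\mathcal D&=(\partial-l/p)\cdots(\partial-1/p),\\ u_{\rm out}&=(1-\chi)\,\eta\sin\varphi_l+\chi(y)\,G(y),&G&=(-1)^{n+l}\big[F-\eta\cos(y^2-\pi/4)\big].\end{aligned}\tag{22}$$

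For $l=0$ we set $\mathcal D=1$.

Consider first $u_{\rm out}$. By (19), the operator $|\partial|-\kappa$ takes its first term to $(\chi'-\eta')\cos\varphi_l$. Formula (19) also holds for the linear function $-2y$ in place of $\kappa$. Together with (21), it gives
$$(|\partial|+2y)\,G=\eta'\cos(I-y^2+l\pi/2)+O(M^{-\infty}).$$
For $|y|<M/4$ we have $\kappa=-2y+O(|y|/M^2)$ and $\varphi=I-y^2+O(y^2/M^2)$. The two terms with $\eta'$ therefore cancel up to $O(M^{-3/2})$ in norm.

The function $G$ is bounded, and $G$ and $G'$ are $O(|y|^{-3})$ for $|y|>2M^{1/3}$. So replacing $-2y$ by $\kappa$ and inserting $\chi(y)$ also cost $O(M^{-3/2})$. After odd reflection we get
$$(L_0-M)\,u_{\rm out}=\chi'\cos\varphi_l+O(M^{-3/2}).$$

For $u_{\rm in}$ we use $\Lambda_l\mathcal D=\mathcal D\Lambda_0$, which is the radial form of $[\Lambda,\nabla]=0$. With $a=\chi\kappa^{-l}$, Eq. (19) gives

$$(L_l-M)\,u_{\rm in}=-\mathcal D(a'\cos\varphi)+[\mathcal D,\kappa]\,a\sin\varphi+O(M^{-\infty}).\tag{23}$$

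All derivatives of $a$ are $O(M^{-l-1})$. For $p>1/M$, the leading terms of (23) add up to
$$-(a'\kappa^l+l\kappa'\kappa^{l-1}a)\cos\varphi_l=-\chi'\cos\varphi_l ,$$
and the rest is $O(M^{-2}(1+1/p))$.

For $p<1/M$ both terms of (23) are $O(1/M)$. This follows from the bound $|\mathcal Dw(p)|\le C\max_{[0,p]}|w^{(l)}|$ for odd $w$, which holds because $\mathcal D$ annihilates odd polynomials of degree below $l$. In both regions the remainder has norm $O(M^{-3/2})$.

The terms with $\chi'$ cancel between $u_{\rm in}$ and $u_{\rm out}$. Also $\|u\|^2\simeq M/4$, and (18) applies to the oscillating function $u_{\rm out}/\|u\|$. Thus for $n\ge n_0$ the operator $L_l$ has an eigenvalue $\mu_{nl}+o(1/\mu_{nl})$, and for $l=0$ the error is $O(\mu_{n0}^{-2})$. These eigenvalues are distinct, since their spacing is $\simeq2\pi/M$.

We must still show that no levels have been missed. As in [19], we use the heat trace. Let $Z_\pm$ be the traces of $e^{-t(|\partial|+V)}$ on even and odd functions, and put $Z_0=(\pi t)^{-1}\int_0^\infty e^{-tV}dp$. The Golden–Thompson inequality $\mathrm{Tr}\,e^{X+Y}\le\mathrm{Tr}\,e^Xe^Y$ gives, as $t\to0$,
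$$Z_\pm\le\frac1\pi\int_0^\infty\Big(\frac1t\pm\frac t{t^2+4p^2}\Big)e^{-tV}dp=Z_0\pm\frac14+o(1).$$

For a lower bound, apply Jensen's inequality in Gaussian coherent states with variances $1$ in $x$ and $1/4$ in $p$ (the Berezin–Lieb bound). The smearing changes $|x|$ and $V$ by integrable functions with integrals $1$ and $1/2$. Using $e^{-z}\ge1-z$, we find
$$Z_++Z_-\ge\frac1{2\pi}\Big(\frac2t-t\Big)\Big(2\pi tZ_0-\frac t2+o(t)\Big)=2Z_0-\frac1\pi+o(1).$$
The two bounds give

$$-\frac1\pi+o(1)\le Z_--Z_0+\frac14\le o(1).\tag{24}$$

The numbers $\mu_{n0}$ with $n\ge n_0$ have the counting function $\lfloor I/\pi+1/4\rfloor-n_0$, and $\lfloor x+1/4\rfloor-x$ has mean value $-1/4$. So the eigenvalues already found contribute $Z_0-1/4-n_0+o(1)$ to $Z_-$. The contribution of the remaining eigenvalues tends to their number. Since $1/\pi<1$, Eq. (24) forces this number to be $n_0$. Hence the eigenvalue near $\mu_{n0}$ is the $n$-th one.

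For $l>0$ we have $L_l\ge L_0$. Comparing the counting functions shows that only finitely many eigenvalues of $L_l$ have been missed.

The large eigenvalues $\lambda$ of $L_l$ are therefore simple and separated by $\simeq2\pi/\lambda$. Their normalized eigenfunctions are $\psi=u/\|u\|+o(1)$. In particular, the rescaled $\psi$ tend weakly to zero, and their norm on $p<2\epsilon\lambda$ is at most $C\sqrt\epsilon+o(1)$.

Now fix $J^P$. The matrix $v$ consists of two blocks, $\beta=\pm1$, each containing the channels ${}^{2S+1}l_J$ with $(-1)^{l+1}=P$. We shall show that in each channel

$$\|K\psi\|=o(1/\lambda).\tag{25}$$

First, $K\Lambda$ is bounded on the sector. All derivatives of $R$ are bounded, so the standard commutator expansion gives $K\Lambda=-(R^\dagger\nabla R)\cdot\nabla$ plus a bounded operator. The radial component $R^\dagger\partial_pR$ vanishes. Indeed, differentiation multiplies $v$ by $\beta\boldsymbol\alpha\hat{\mathbf p}$, and the product commutes with $\beta$ and is projected out. Being smooth and tangential, $R^\dagger\nabla R$ is $O(p)$ at the origin. Only angular derivatives with bounded coefficients remain, and these are bounded at fixed $J$.

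Let $\chi_\epsilon$ equal 1 for $p<\epsilon\lambda$ and vanish for $p>2\epsilon\lambda$, and put $g=\chi_\epsilon/(\lambda-V)$. The eigenvalue equation gives $\chi_\epsilon\psi=\Lambda g\psi-[\Lambda,g]\psi$. Since $|\nabla g|\le C/(\epsilon\lambda^2)$,
$$\lambda\|K\chi_\epsilon\psi\|\le C\|\chi_\epsilon\psi\|+o(1)\le C\sqrt\epsilon+o(1).$$

For the remaining part $(1-\chi_\epsilon)\psi$, write $R=R_\infty+R_1$, where $R_\infty$ is the value of $R$ at $\theta_1=\theta_2=\pi/2$. Since $R_\infty$ is a polynomial in $\hat{\mathbf p}$, the commutator $[\Lambda,R_\infty]$ acts as a finite combination of the operators $\Lambda_{l'}-\Lambda_l$. By (18) it contributes $o(1/\lambda)$.

By (9), $R_1=O(1/\langle p\rangle)$, and $\nabla R_1=O(p^{-2})$ at large $p$. Split $R_1$ smoothly in the shell $\epsilon\lambda/4<p<\epsilon\lambda/2$. The outer piece contributes $O(\lambda^{-2})$ by Calderón's theorem. The inner piece is separated from the support of $1-\chi_\epsilon$, so its contribution has squared Hilbert–Schmidt norm at most
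$$C\int_{p<\lambda}\frac{d^3p}{\langle p\rangle^2}\int_{q>\epsilon\lambda}\frac{d^3q}{q^8}=O(\lambda^{-4}).$$
Letting $\lambda\to\infty$ and then $\epsilon\to0$ proves (25).

The number of mesons lighter than $M$ equals the number of negative eigenvalues of $H-M\beta$. For $H>0$ this is seen by conjugating with $H^{-1/2}$. A zero mode of $H$ occurs only for pseudoscalars, and there the statement follows from (15) after eliminating $b$.

Let $\lambda_j,\psi_j$ run over the eigenvalues and eigenfunctions of $L$ in the sector. Let $M\to\infty$ with $|M^2-\lambda_j^2|\ge\epsilon$ for all $j$. Then

$$\|K(L-M\beta)^{-1}\|^2\le\sum_j\frac{\|K\psi_j\|^2}{(\lambda_j-M)^2}\to0 .\tag{26}$$

To see this, note that a unit interval contains a bounded number of the $\lambda_j^2$. By (25), the terms with $\lambda_j<M/2$ sum to $O(M^{-2}\ln M)$. The others sum to $o(1)\sum_j(\lambda_j^2-M^2)^{-2}=o(1)$.

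So $L+tK-M\beta$ is invertible for $0\le t\le1$, and the number of its negative eigenvalues does not depend on $t$. At $t=0$ this is the number of eigenvalues below $M$ in the block $\beta=1$. Since $\epsilon$ is arbitrary, the ordered masses and the ordered eigenvalues of that block satisfy $M_j^2-\lambda_j^2\to0$.

Finally, (9) gives $4I(M)=M^2-\nu\ln M^2-C_{12}+o(1)$, where, with $\sigma$ restored,

$$C_{12}=\lim_{P\to\infty}\Big[4\int_0^P(E_1+E_2-2p)\,dp-\nu\ln\frac{4P^2}\sigma\Big].\tag{27}$$

Substitution in (21) completes the proof of (1).

**5.** Formula (1) determines the chiral shift of high levels, which was estimated in [1]. For $m_f>0$, our analysis of $L_0$ applies equally to the quark model with $E_f=\sqrt{p^2+m_f^2}$ and the same potential. In that model $\nu=m_1^2+m_2^2$. The pseudoscalar levels are therefore displaced from it by

$$\delta M_n^2=-\frac{8\sigma}\pi\ln n+\text{const}+o(1),\qquad\frac{\delta M_n}{M_n}\simeq-\frac{\ln n}{\pi^2n}.\tag{28}$$

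The shift comes from the self-energy $-2\sigma/(\pi p)$ in (9). The reference spectrum of [1] contains a term of the same form, with a constant einbein mass in place of $p$. Averaging $1/p$ over the orbit produces the logarithm, which a constant einbein mass misses.

At fixed $J$, towers of opposite parity have values of $l$ that differ by one. By (1), *neighbouring levels of opposite parity are separated in $M^2$ by $2\pi\sigma+o(1)$, half the radial spacing.* This includes the chiral limit. The definition of effective restoration in [10] requires the splitting to be much smaller than the spacing, so it fails as $n\to\infty$ at any fixed $J$. This confirms, within the model, the objection of [9]. Our result says nothing about $J\to\infty$ at fixed $n$.

For comparison we take the chiral-limit masses from Table I of [10], for $n=1,\dots,6$ and in units of $\sqrt\sigma$:

- pseudoscalars, $M_n=2.93,\ 4.35,\ 5.49,\ 6.46,\ 7.31,\ 8.09$;
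- scalars, $M_n^+=3.38,\ 4.72,\ 5.80,\ 6.74,\ 7.57,\ 8.33$.

With $\Delta_n=M_{n+1}^2-M_n^2$, these give:

| $n$ | 1 | 2 | 3 | 4 | 5 | limit from (1) |
|---|---|---|---|---|---|---|
| $\Delta_n$ | 10.3 | 11.2 | 11.6 | 11.7 | 12.0 | $4\pi=12.57$ |
| $\Delta_n+\frac8\pi\ln(M_{n+1}^2/M_n^2)$ | 12.4 | 12.4 | 12.4 | 12.3 | 12.5 | $4\pi=12.57$ |
| $[(M_n^+)^2-M_n^2]/\Delta_n$ | 0.27 | 0.30 | 0.30 | 0.32 | 0.32 | $1/2$ |

The logarithm has no adjustable parameter. It reduces the largest deviation from the asymptotic slope from 18% to 2%.

The parity splitting grows relative to the spacing, but it is still far from its limit. We have not bounded the rate of this approach. One expects it to be slow, because the phase $l\pi/2$ builds up at $p\sim\sigma/M$, and $\theta$ must be small there.

As an illustration only, we apply the asymptotic spacing to the lowest excitations. We use $\sigma=0.18$ GeV$^2$ and $m_s=0.17$ GeV, as in [1], and take the measured $2S$ masses as input. All masses are in GeV.

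| | $2S$ (input) | $3S$ | $3S$ in [1] | experiment, as quoted in [1] |
|---|---|---|---|---|
| $\pi$ | 1.30 | 1.90 | 1.98 | 1.8 |
| $K$ | 1.46 | 2.03 | 2.1 | 1.83 |

**6.** In the large-$N_c$ theory of the Hamiltonian (2), linear confinement implies CSB. The broken vacuum is the absolute minimum of the energy, and the lightest pseudoscalars obey the GMOR relations. The radial excitations in every channel follow (1), with a universal logarithmic shift and with alternating parities.

These statements concern (2), whose relation to QCD rests on the approximations of [3]. One-gluon exchange, string rotation, string breaking and the axial anomaly are not included.
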